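\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\bM}{\bar M}
\newcommand{\bN}{\bar N}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Compact abelian actions on subfactors: a short proof]{A short proof of the classification of compact abelian group actions on subfactors with index less than $4$}
\author{Claude}
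\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a new proof of Shimada's stable conjugacy classification of compact abelian group actions on AFD (approximately finite dimensional) $\mathrm{II}_1$ subfactors with index less than $4$.
It rests on the existence and uniqueness of equivariant embeddings into ultrapowers.
It needs no noncommutative Rohlin lemma, no model action and no classification of discrete group actions.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is a direct proof of the main theorem of Shimada \cite[Theorem 31]{S}, which decides when two actions of a compact abelian group on an AFD $\mathrm{II}_1$ subfactor with index less than $4$ are stably conjugate (Theorem \ref{main}).
For a single factor, the subject began with the work of Connes \cite{C1} on automorphisms and of Ocneanu \cite{O1} on discrete amenable groups.
Jones--Takesaki \cite{JT} and Kawahigashi--Takesaki \cite{KT} reached compact abelian groups by disintegrating the dual action into a groupoid action.
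For subfactors, the discrete theory is due to Loi \cite{L}, Kawahigashi \cite{K}, Popa \cite{P2} and Masuda (see Section 8 of \cite{M1}).

Shimada's proof, the only earlier one known to us, combines these two theories.
It relies on Popa's classification of subfactors \cite{P1}, Loi's criterion for approximate innerness, Masuda's classification of discrete actions, the cohomology lemma of \cite{JT} and a model action of Sutherland--Takesaki \cite{ST}.
It distinguishes five kinds of fibers, four of which are handled by indicating how other proofs should be adapted.

We replace all of this by one statement about ultrapowers (Theorem \ref{key}).
It implies that an equivariant embedding of the Jones tower is determined, up to an invariant unitary, by its restriction to the relative commutant of the fixed point algebra.
Its proof is a F\o lner sum with random phases, in which the subfactor contributes only finitely many non-negative terms.
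Embeddings with a prescribed restriction are given by an explicit matrix formula, and an intertwining argument turns them into an isomorphism.
Principal graphs play no part.
The outside results needed are (Q1)--(Q4) of Section 2.
Fibers and central triviality occur only in Subsection \ref{dictionary}, because Shimada's invariants are defined in those terms.

Several ideas are borrowed.
The plan of absorbing the AFD factor and comparing embeddings into ultrapowers goes back to Connes \cite{C2}.
The use of random phases with a fourth moment bound is Haagerup's \cite{H}.
Our embeddings are an equivariant form of Popa's smooth representations \cite{P1}, and Lemma \ref{skau} is a form of Skau's lemma \cite{GHJ}.
Proposition \ref{intertwine} combines intertwining by reparametrization (see Gabe \cite{G}) with Elliott's intertwining (see Brown \cite{B} for the tracial version).
Formula \eqref{formula} adapts the usual F\o lner compression of a crossed product.
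The closest precedents of our uniqueness result concern automorphisms of crossed products of a single factor: Lemma 2.5.6 of \cite{JT} and Section 3 of Masuda \cite{M2}.

Section 2 fixes notation and lists the quoted results.
Section 3 packages Shimada's four conditions into one isomorphism, which we call a matching.
Section 4 contains the uniqueness theorem for embeddings.
In Section 5 we construct embeddings from a matching and obtain the classification.

\section{Preliminaries}
Throughout, $M\supset N$ is an inclusion of AFD $\mathrm{II}_1$ factors with separable preduals and index less than $4$, and $R$ is the AFD $\mathrm{II}_1$ factor.
The compact abelian group $A$ is second countable, as is implicit in the direct integrals of \cite{S}.
Its dual $G$ is written additively.
If $A$ acts on $X$, then $X[g]$ is the spectral subspace of $g\in G$, and its elements are said to have \emph{degree} $g$.
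We write $E_X$ for the trace preserving conditional expectation onto $X$, and we fix a free ultrafilter $\omega$ on $\mathbf N$.

\subsection{Quoted results}
Let $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$ be the Jones tower, with Jones projections $e_k\in M_k$ for $k\geq1$, and let $M_\infty$ be the $\mathrm{II}_1$ factor that it generates.

\medskip
(Q1) (Jones \cite{J}.) The algebras $R_k:=\{e_j\mid j\geq k\}''$ satisfy $R_{k+1}'\cap R_k=\mathbf C$.
Also $N'\cap M=\mathbf C$, and no von Neumann algebra lies strictly between $N$ and $M$, since a proper subfactor has index at least $2$.

(Q2) (Ocneanu \cite{O2}; see Chapter 12 of \cite{EK}.) The inclusion $M\supset N$ has finite depth, and therefore $N\vee(N'\cap M_\infty)$ is a subfactor of finite index in $M_\infty$.

(Q3) (Connes \cite{C2}; see Chapter XVI of \cite{T}.) An injective von Neumann algebra $B$ of type $\mathrm{II}_1$ with separable predual is isomorphic to $\cZ(B)\otimes R$.

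(Q4) (Feldman--Lind \cite{FL}, Feldman--Moore \cite{FM}.) A free non-singular action of a countable abelian group $\Gamma$ on a standard measure space $X$ is hyperfinite, and therefore $H^2(\Gamma,\cU(L^\infty X))=0$.
\medskip

We use (Q4) only for crossed products of type I.
We also use comparison theory in the following form: two projections $p,q$ of a $\sigma$-finite algebra with a faithful normal semifinite trace are equivalent if $\Tr(pz)=\Tr(qz)$ for all central $z\geq0$.

\begin{lemm}\label{skau}
If $b\in M_\infty^\omega$ commutes with all the $e_j$, then $E_{M_k^\omega}(b)=E_{N^\omega}(b)$ for all $k$.
In particular, $\{e_j\mid j\geq1\}'\cap M_\infty=N$.
\end{lemm}
\begin{proof}
Let $k\geq0$ and $e:=e_{k+1}$.
Averaging $e$ over $\cU(R_{k+2})$ gives a scalar by (Q1).
So $\tau(ye)=\tau(e)\tau(y)$ whenever $y$ commutes with $R_{k+2}$.
This applies to $y=bx$ for $x\in M_k^\omega$, and gives
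\[ \tau(e)\tau(bx)=\tau(bxe)=\tau(bexe)=\tau(bE_{M_{k-1}^\omega}(x)e)=\tau(e)\tau(bE_{M_{k-1}^\omega}(x)).\]
Thus $E_{M_k^\omega}(b)=E_{M_{k-1}^\omega}(b)$.
\end{proof}

\subsection{Crossed products}
An action $\alpha$ of $A$ on $M\supset N$ extends to $M_\infty$ by fixing the $e_k$.
Put $\bM_k:=M_k\otimes\BB(L^2A)$ for $-1\leq k\leq\infty$, with its trace $\Tr$, and write $\bN$, $\bM$ for $k=-1,0$.
We denote $\alpha\otimes\Ad\rho$ again by $\alpha$, where $\rho$ is the regular representation.
Two actions $\alpha,\beta$ are \emph{stably conjugate} if some automorphism of $\bM\supset\bN$ carries $\alpha$ to $\beta$, that is, preserves degrees.

Multiplication by characters gives a unitary representation $g\mapsto U_g\in\bN[g]$ of $G$.
By Takesaki duality, the crossed product $(M\supset N)\rtimes_\alpha A$ is the fixed point inclusion $\bM^\alpha\supset\bN^\alpha$, the dual action is $\hat\alpha_g=\Ad U_g$ (with a suitable sign convention), and $\bM_k=\bM_k^\alpha\rtimes_{\hat\alpha}G$.
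The trace is semifinite on $\bN^\alpha$.
A Pimsner--Popa basis $\{m_j\}$ of $M\supset N$ \cite{PP} is also a basis of the crossed product inclusion.
This inclusion therefore has index $\sum m_jm_j^*=[M:N]$ and Jones tower $\{\bM_k^\alpha\}$.
Since $\bN$ is a factor, $G$ acts ergodically on $\cZ(\bN^\alpha)$.
Hence $\bN^\alpha$ is of type $\mathrm I_n$ for a single $n\leq\infty$, of type $\mathrm{II}_1$, or of type $\mathrm{II}_\infty$.

\begin{lemm}\label{dichotomy}
Either \textup{(i)} $\cZ(\bN^\alpha)\subset\cZ(\bM^\alpha)$, or \textup{(ii)} $\cZ(\bN^\alpha)'\cap\bM^\alpha=\bN^\alpha$.
Every isomorphism $\theta$ from $\bM^\alpha\supset\bN^\alpha$ onto $\bM^\beta\supset\bN^\beta$ intertwines the expectations.
\end{lemm}
\begin{proof}
The algebra $(\cZ(\bN^\alpha)'\cap\bM^\alpha)\rtimes G$ lies between $\bN$ and $\bM$, so by (Q1) it is one of them.
This gives the alternative.

Through $\theta$ we have two traces $\Tr_1$ and $\Tr_2=\Tr_1(h\,\cdot)$ on $\bM^\alpha$, with $h$ affiliated with the center.
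Their expectations $E_1,E_2$ onto $\bN^\alpha$ both have index $[M:N]$.
In case (ii), $h$ is affiliated with $\bN^\alpha$, so $E_1=E_2$.
In case (i), we can rescale $\Tr_2$ by an operator affiliated with $\cZ(\bN^\alpha)$, without changing $E_2$, so that the traces agree on $\bN^\alpha$.
Then $E_2=E_1(h\,\cdot)$ and $E_1(h)=E_2(h^{-1})=1$, so $h^{\pm1}$ are bounded by the Pimsner--Popa inequality.
If $\{m_j\}$ is a basis for $E_1$, then $\{h^{-1/2}m_j\}$ is a basis for $E_2$.
Equality of the indices forces $h=1$.
\end{proof}
Consequently $\theta$ extends to $\bM_\infty^\alpha$ with $\theta(e_k)=e_k$.
We always use this extension.

\section{Invariants for actions}
\subsection{Matchings}
Set
\[ \cC_\alpha:=(\bN^\alpha)'\cap\bM_\infty,\qquad L_\alpha:=\{g\in G\mid\cC_\alpha[g]\neq0\},\qquad \cD_\alpha:=\bM^\alpha\vee\cC_\alpha .\]
The algebra $\cC_\alpha$ contains the $e_k$ and is invariant under $\alpha$ and under $\Ad U_g$.

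\begin{lemm}\label{support}
\textup{(1)} Let $V\subset\cC_\alpha$ be a non-zero subspace with $e_kV\subset V$ and $U_gVU_g^*=V$ for all $k,g$.
Then the left supports of the elements of $V$ have supremum $1$.

\textup{(2)} The set $L_\alpha$ is a subgroup, and $\cD_\alpha=\bM_\infty^\alpha\rtimes L_\alpha$.
\end{lemm}
\begin{proof}
(1) The supremum commutes with the $e_k$, so it lies in the factor $\bN$ by Lemma \ref{skau}.
It also commutes with $\bN^\alpha$ and the $U_g$, which generate $\bN$.

(2) The set $L_\alpha$ is symmetric, and (1) applies to $\cC_\alpha[n]$ for $n\in L_\alpha$.
So $\cC_\alpha[m]\cC_\alpha[n]\neq0$ for $m,n\in L_\alpha$.
Moreover, the weakly closed right ideal of $\cC_\alpha$ generated by $\cC_\alpha[-n]$ contains $1$.
As $U_n\cC_\alpha[-n]\subset\bM_\infty^\alpha\subset\cD_\alpha$, we get $U_n\in\cD_\alpha$.
The other inclusion is clear.
\end{proof}

\begin{defi}
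A \emph{matching} from $\alpha$ to $\beta$ is a degree preserving isomorphism $\Theta:\cD_\alpha\to\cD_\beta$ that fixes every $e_k$, maps $\cD_\alpha\cap\bN$ onto $\cD_\beta\cap\bN$ and $\cD_\alpha\cap\bM$ onto $\cD_\beta\cap\bM$, and satisfies
\begin{equation}\label{equiv}
\Theta(U_gcU_g^*)=U_g\Theta(c)U_g^*\qquad(c\in\cC_\alpha,\ g\in G).
\end{equation}
\end{defi}
In that case $L_\alpha=L_\beta$ and $\Theta(\cC_\alpha)=\cC_\beta$, and $\Theta^{-1}$ is also a matching.

\subsection{Shimada's invariants}\label{dictionary}
We recall from Section 3 of \cite{S} the meaning of the symbols in the classification theorem.
They are defined for $\gamma=\hat\alpha$ in coordinates
\[ (\bM^\alpha\supset\bN^\alpha)=Z\otimes F\otimes(P\supset Q).\]
Here $Z$ is the intersection of the two centers and $F$ is a type I factor.
The fiber $P\supset Q$ is a subfactor with index less than $4$, or a finite factor tensored with $\mathbf C^p\supset\mathbf C$ or with $\Mat_p\supset\mathbf C^p$.
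The coordinates and the choices below belong to the statement of the theorem; we do not use them outside this subsection.

The \emph{Loi invariant} $\Phi(\gamma_g)$ is the restriction of $\gamma_g$ to the algebras $(\bN^\alpha)'\cap\bM_k^\alpha$.
These generate $\cC_\alpha[0]$.

The group $N(\gamma)$ consists of those $g$ for which $\gamma_g$ is trivial on $Z$ and centrally trivial on the fibers.
By Popa \cite{P2} (by Connes \cite{C1} for the non-factorial fibers), an automorphism $\sigma$ of a fiber is centrally trivial exactly when some non-zero $a$ in the tower satisfies $\sigma(x)a=ax$ for all $x$ in the smaller algebra.
Now $\cC_\alpha[g]$ consists of the elements $a^*U_g$ with $a\in\bM^\alpha_\infty$ and $\gamma_g(x)a=ax$ for $x\in\bN^\alpha$, and $L_\alpha$ acts trivially on $Z\subset\cZ(\cD_\alpha)$.
Thus $N(\hat\alpha)=L_\alpha$.

For $n\in N(\gamma)$, the class of $\gamma_n$ modulo $\Ad\cU(\bN^\alpha)$ is denoted by $\nu_\gamma(n)$.

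For the \emph{characteristic invariant}, one writes $\gamma_n=\Ad u_n\circ\sigma_n$ on $\bM^\alpha$ and takes $a_n\neq0$ with $\sigma_n(x)a_n=a_nx$ for $x\in\bM^\alpha$.
This is done in one of two ways.

\medskip
(a) Suppose that the centrally trivial automorphisms of the fiber are implemented by unitaries of $P$ or, failing that, of $P_1$.
Then $\sigma_n=\id$, $a_n=1$, and $u_n$ is a unitary of $\bM^\alpha$ or of $\bM_1^\alpha$, respectively.
This case is only outlined in \cite[Remark 18]{S}.
For the fiber $\mathbf C^p\supset\mathbf C$ we take $u_n$ to commute with $e_1$, so that the invariant has its values in $Z$.

(b) Otherwise the fiber is a subfactor whose standard invariant has no non-trivial automorphism.
Then $\sigma_n=\id\otimes\sigma^0_{\nu_\gamma(n)}$ for a fixed homomorphic lift $\sigma^0$ of the centrally trivial classes of $P\supset Q$, the element $a_n$ lies in the tower of $P\supset Q$, and $u_n\in\cU(\bN^\alpha)$.
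\medskip

In both cases $\sigma_n$ and $a_n$ depend only on $\nu_\gamma(n)$, and $u_n$ is unique up to $\cU(Z)$.
The equations
\[ \gamma_g(u_na_n)=\lambda^\gamma(g,n)u_na_n,\qquad u_m\sigma_m(u_n)=\mu^\gamma(m,n)u_{m+n}\]
define $\cU(Z)$-valued functions.
The class $[(\lambda^\gamma,\mu^\gamma)]$ consists of the pairs obtained from all choices of the $u_n$.

\begin{prop}\label{translate}
An isomorphism $\theta$ from $\bM^\alpha\supset\bN^\alpha$ onto $\bM^\beta\supset\bN^\beta$ extends to a matching if and only if the following hold, where $\gamma:=\theta\circ\hat\alpha\circ\theta^{-1}$.

\textup{(1)} $\Phi(\gamma_g)=\Phi(\hat\beta_g)$ for all $g\in G$.

\textup{(2)} $N(\hat\alpha)=N(\hat\beta)$.

\textup{(3)} $\nu_\gamma=\nu_{\hat\beta}$.

\textup{(4)} $[\theta(\lambda^{\hat\alpha},\mu^{\hat\alpha})]=[(\lambda^{\hat\beta},\mu^{\hat\beta})]$.
\end{prop}
\begin{proof}
We first check that the left side of (4) is the characteristic invariant of $\gamma$.
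In case (a) this is clear.
In case (b), use the same coordinates for both crossed products.
Up to an automorphism of $Z$, the map $\theta$ is a field of automorphisms of the fiber, so it fixes $K:=Q'\cap P_\infty$ pointwise.
By Lemma \ref{skau}, $K$ is a finite factor.
The space
\[ J_n:=\{a\in P_\infty\mid\sigma_n(x)a=ax\text{ for }x\in Q\}\]
is a non-zero weakly closed $K$-bimodule with $J_n^*J_n,J_nJ_n^*\subset K$.
So a maximal partial isometry $b_n\in J_n$ is unitary, and $J_n=b_nK$.
The unitary $v_n:=\theta(b_n)b_n^*$ then satisfies $\theta(a)=v_na$ for all $a\in J_n$.
Taking $a\in Kb_n$ shows that $v_n$ commutes with $K$, so $v_n\in\bN^\beta$ by Lemma \ref{skau}.
Taking $a=b_mb_n$ gives $v_{m+n}=v_m\sigma_m(v_n)$.
Applying $\theta$ to $\sigma_n(x)a_n=a_nx$ gives $\theta\sigma_n\theta^{-1}=\Ad v_n\circ\sigma_n$; here $a_n$ can be cancelled because $E_P(a_na_n^*)$ is a non-zero scalar.
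Hence a choice $u_n$ for $\hat\alpha$ yields the choice $\theta(u_n)v_n$ for $\gamma$, whose pair is $\theta(\lambda^{\hat\alpha},\mu^{\hat\alpha})$.

Now disregard \eqref{equiv} for a moment.
By Lemma \ref{support} (2), an extension $\Theta$ of $\theta$ with the other properties of a matching requires (2), and is then the same thing as a formula $\Theta(U_n)=w_n^*U_n$ with $w_n\in\cU(\bN^\beta)$ and
\begin{equation}\label{w}
\hat\beta_n=\Ad w_n\circ\gamma_n,\qquad w_{m+n}=w_m\gamma_m(w_n)\qquad(m,n\in L_\alpha).
\end{equation}
The first equation is solvable exactly when (3) holds.
Assume (2) and (3), and fix a choice $u_n$ for $\gamma$.
As $w_n$ runs through the solutions of the first equation, $w_nu_n$ runs through all choices for $\hat\beta$.
We have
\[ w_mu_m\sigma_m(w_nu_n)=\mu^\gamma(m,n)\,w_m\gamma_m(w_n)\,u_{m+n},\]
so the second equation of \eqref{w} says that $\mu^{\hat\beta}=\mu^\gamma$.
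Next, $c_n:=\theta^{-1}(u_na_n)^*U_n$ belongs to $\cC_\alpha[n]$, and $\Theta(c_n)=(w_nu_na_n)^*U_n$.
For $c=c_n$, the two sides of \eqref{equiv} are $\lambda^\gamma(g,n)^*\Theta(c_n)$ and $\lambda^{\hat\beta}(g,n)^*\Theta(c_n)$.
So \eqref{equiv} for the elements $c_n$ says that $\lambda^{\hat\beta}=\lambda^\gamma$, while \eqref{equiv} on $\cC_\alpha[0]$ is (1).

It remains to see that these two instances imply all of \eqref{equiv}.
They say that the automorphism
\begin{equation}\label{delta}
\delta_g:=\Ad U_g^*\circ\Theta^{-1}\circ\Ad U_g\circ\Theta
\end{equation}
of $\cD_\alpha$ fixes $\cC_\alpha[0]$ and $V:=\cC_\alpha[0]c_n$ pointwise.
For $c\in\cC_\alpha[-n]$ we have $cV\subset\cC_\alpha[0]$, so $(\delta_g(c)-c)V=0$.
Lemma \ref{support} (1) gives $\delta_g(c)=c$.
\end{proof}

\section{Classification of equivariant embeddings}
\subsection{The uniqueness theorem}
A \emph{system} is an action of $A$ on an inclusion $M\supset N$ as in Section 2, extended to $M_\infty$.
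We put
\[ B:=N[0],\qquad C:=B'\cap M_\infty.\]
The system is \emph{full} if $B$ is of type $\mathrm{II}_1$ and there is a unitary representation $g\mapsto U_g\in(N\otimes\BB(\ell^2))[g]$ of $G$.
Here and below, $A$ acts trivially on auxiliary tensor factors.

We mark the algebras of a second system by $\dagger$.
Let $\cB\subset\cN\subset\cM\subset\cP$ be the ultrapowers of $B^\dagger\subset N^\dagger\subset M^\dagger\subset M_\infty^\dagger$.
Let $\cM[g]$ be the set of elements represented by sequences in $M^\dagger[g]$.
Note that $\cN\cap\cM[0]=\cB$.

\begin{defi}
An \emph{embedding} is a unital $*$-homomorphism $\phi:M_\infty\to\cP$ such that, for all $g$ and $k$,
\[ \phi(N)\subset\cN,\qquad\phi(M[g])\subset\cM[g],\qquad\phi(e_k)=e_k^\dagger,\qquad\phi(C)\subset C^\dagger.\]
\end{defi}
An embedding preserves the trace, and $\phi(C)$ commutes with $\cB$.

\begin{theo}\label{key}
Let $\phi$ be an embedding of a full system.
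Then $D:=\phi(M_\infty)'\cap\cB$ is of type $\mathrm{II}_1$, and $\cZ(D)\subset\cZ(\cB)$.
\end{theo}

\begin{cor}\label{unique}
Two embeddings $\phi,\psi$ of a full system that agree on $C$ are conjugate by a unitary of $\cB$.
\end{cor}
\begin{proof}
Apply the theorem to the embedding $\phi\oplus\psi$ into $\Mat_2\otimes\cP$.
The two diagonal matrix units lie in $D$ and have the same trace against $\cZ(D)\subset1\otimes\cZ(\cB)$.
So they are equivalent in $D$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
We regard $M_\infty$ as a subalgebra of $\cP$.
Let $T$ be the center valued trace of $\cB$.
It is computed coordinatewise, because $\|x-E_{\cZ(B^\dagger)}(x)\|_2\leq\sup_{u\in\cU(B^\dagger)}\|[x,u]\|_2$ for $x\in B^\dagger$.
By \emph{saturation} we mean the usual diagonal argument: countably many closed conditions on an element of a fixed ball of $\cB$, expressed by $*$-polynomials with coefficients in $\cP$, by $T$ and by $\tau$, have a common solution if any finitely many of them have approximate solutions.

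By (Q3), $B$ is generated by $\cZ(B)\subset C$ and an increasing sequence of matrix subfactors $F_n$.
Thus
\[ \cQ:=B'\cap\cB=\textstyle\bigcap_n(F_n'\cap\cB).\]
The entries of $U_g$ lie in $\cN\cap\cM[g]$.
So $U_g$ normalizes both $\cB\otimes\BB(\ell^2)$ and $B\otimes\BB(\ell^2)$, and hence also $\cQ=\cQ\otimes1$.
Let $\gamma_g:=\Ad U_g|_{\cQ}$; this action need not preserve $\tau$.
It fixes $D$ pointwise.
For $x\in N[g]$ we have $(x\otimes1)U_g^*\in B\otimes\BB(\ell^2)$, so
\begin{equation}\label{commute}
xa=\gamma_g(a)x\qquad(x\in N[g],\ a\in\cQ).
\end{equation}

\begin{lemm}\label{start}
For projections $p,q\in\cQ$, there is a partial isometry $\xi\in p\cQ q$ with $\xi^2=0$ and $T(\xi^*\xi)=\frac12\min(T(p),T(q))$.
Moreover, $T\circ\gamma_g=\gamma_g\circ T$ on $\cQ$.
\end{lemm}
\begin{proof}
The algebra $F_n'\cap\cB$ is of type $\mathrm{II}_1$ with center valued trace $T$.
In it, $p$ and $q$ have mutually orthogonal subprojections with center valued trace $\frac12\min(T(p),T(q))$, and these are equivalent.
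Saturation gives $\xi$.

For a projection $z\in\cZ(\cQ)$, the case $p=z$, $q=1-z$ gives $\min(T(z),1-T(z))=0$.
So $T(z)$ is a projection, whence $\|T(z)\|_2=\|z\|_2$ and $z=T(z)$.
Thus $\cZ(\cQ)=\cZ(\cB)$.
Therefore $T|_{\cQ}$ is the center valued trace of $\cQ$, and it commutes with every automorphism.
\end{proof}

\begin{lemm}\label{average}
Let $\xi\in\cQ$ and $W:=\{\xi,\xi^*\}'\cap\cQ$.
Write $E$ for $E_{W'\cap\cP}$ and also for $E_{W'\cap\cP}\otimes\id_{\BB(\ell^2)}$.

\textup{(1)} On $M_\infty$ we have $E=E_{B\vee C}$.

\textup{(2)} If $\gamma_g\neq\id$, then $E(U_g)=0$.
\end{lemm}
\begin{proof}
(1) Clearly $E$ fixes $B\vee C$.
Let $x\in M_\infty$ be orthogonal to $B\vee C$, and put $y:=E(x)$.
Splitting off the tensor factor $F_n$ shows that
\begin{equation}\label{Fn}
(F_n'\cap B)'\cap M_\infty=F_n\vee C.
\end{equation}
So $0$ is in the closed convex hull of $\{wxw^*\mid w\in\cU(F_n'\cap B)\}$, and some such $w$ has $\mathrm{Re}\,\tau(y^*wxw^*)\leq1/n$.
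This $w$ commutes with $F_n$, $\xi$ and $\xi^*$.
By saturation, some $w\in\cU(W)$ has $\mathrm{Re}\,\tau(y^*wxw^*)\leq0$.
As $w$ commutes with $y$, the left side is $\|y\|_2^2$.
Hence $y=0$.

(2) By (1), the restriction of $E$ to $M_\infty\otimes\BB(\ell^2)$ commutes with every $\Ad U_h$.
It preserves $N\otimes\BB(\ell^2)$, because $E_{B\vee C}$ is the limit of the expectations onto the algebras \eqref{Fn}, which are averages over unitaries of $N$.
So $U_g^*E(U_g)$ lies in the factor $N\otimes\BB(\ell^2)$ and commutes with its generators $B\otimes\BB(\ell^2)$ and $U_h$.
It is therefore a scalar.
If this scalar is not zero, then $U_g\in(B\vee C)\otimes\BB(\ell^2)$, which commutes with $\cQ$.
\end{proof}

By (Q2), $K:=N\vee(N'\cap M_\infty)$ has finite index $d$ in $M_\infty$.
Fix a Pimsner--Popa basis $m_1=1,m_2,\dots,m_l$.
Thus $x=\sum_jm_jE_K(m_j^*x)$ for $x\in M_\infty$, and $\sum_jm_jm_j^*=d$.

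\begin{lemm}\label{basis}
For $a\in N'\cap\cB$, we have $\sum_j\tau(m_jam_j^*a^*)=d\|E_D(a)\|_2^2$.
\end{lemm}
\begin{proof}
Let $E':=E_{M_\infty'\cap\cP}$.
Since $N'\cap M_\infty\subset C$, the element $a$ commutes with $K$.
Expanding $xm_j$ in the basis then shows that $b:=\sum_jm_jam_j^*$ commutes with every $x\in M_\infty$.
Hence
\[ b=E'(b)=E'\Bigl(a\sum_jm_j^*m_j\Bigr)=E'\Bigl(aE_{K'\cap\cP}\Bigl(\sum_jm_j^*m_j\Bigr)\Bigr)=dE'(a),\]
because $K'\cap M_\infty=\mathbf C$ by Lemma \ref{skau}.

By the same lemma, every $y\in M_\infty'\cap\cP$ satisfies $E_{\cN}(y)=E_{\cM}(y)$, and this element $y_1$ commutes with $M$.
For $x\in M[g]$, take the degree $g$ part of $xy_1=y_1x$ coordinatewise.
This gives $xE_{\cB}(y)=E_{\cB}(y)x$.
Since $\cB$ commutes with the $e_k$, we conclude that $E_{\cB}$ maps $M_\infty'\cap\cP$ into itself.
So the projections $E_{\cB}$ and $E'$ of $L^2(\cP)$ commute, and $E'(a)=E_D(a)$.
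\end{proof}

The next lemma is the main step.

\begin{lemm}\label{random}
Let $p,q\in D$ be projections with $\min(T(p),T(q))\neq0$, and let $k\geq1$.
Then some $a\in p\cB q$ satisfies $\|E_D(a)\|_2^2>k\|T(a)\|_2^2$.
\end{lemm}
\begin{proof}
Consider the real quadratic form
\[ \Omega(a):=\mathrm{Re}\sum_j\tau(m_jam_j^*a^*)-dk\|T(a)\|_2^2\qquad(a\in\cB).\]
There is a constant $c_1$ with $|\Omega(a)-\Omega(b)|\leq c_1(\|a\|_2+\|b\|_2)\|a-b\|_2$.
By Lemma \ref{basis}, it suffices to find $a\in N'\cap p\cB q$ with $\Omega(a)>0$.

Take $\xi$ from Lemma \ref{start}, and put $c_0:=\|\xi\|_2^2>0$.
Since $T(\xi^*\xi)$ is $\gamma$-invariant, we have $\|\gamma_g(\xi)\|_2^2=c_0$ for all $g$.
Let $W$ and $E$ be as in Lemma \ref{average}.
For $w\in\cU(W)$, the element $w\xi=\xi w$ is a partial isometry in $p\cQ q$ with square zero, so $T(w\xi)=0$.

\medskip
\textbf{Step 1.} \textit{A F\o lner sum.}
Let $\Gamma:=G/\ker\gamma$.
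For a finite set $S\subset\Gamma$ and $w\in\cU(W)$, put
\[ \eta(w):=|S|^{-1/2}\sum_{s\in S}\gamma_s(w\xi)\in p\cQ q.\]
Then $T(\eta(w))=0$.
We write $U_s$ for the unitary of a fixed representative of $s$.

By the mean ergodic theorem, there is a net of finitely supported probability measures $\pi$ on $\cU(W)$ such that $V_\pi:=\int\Ad w\,d\pi(w)\to E$ strongly on $L^2(\cP)$.
Replacing $V_\pi$ by $V_\pi^*V_\pi$, we may assume that $\pi$ is invariant under $w\mapsto w^*$.
Then both $\int wyw^*d\pi$ and $\int w^*yw\,d\pi$ converge strongly to $E(y)$, for every $y\in\cP\otimes\BB(\ell^2)$.
For $s\neq t$ in $\Gamma$, Lemma \ref{average} (2) gives
\[ \int\gamma_s(w\xi)^*\gamma_t(w\xi)\,d\pi=U_s\xi^*\Bigl(\int w^*U_s^*U_tw\,d\pi\Bigr)\xi U_t^*\longrightarrow0.\]
The same holds for $\gamma_s(\xi w)\gamma_t(\xi w)^*$.
So only diagonal terms survive, and
\begin{gather}
\lim_\pi\Bigl\|\int\eta^*\eta\,d\pi\Bigr\|_2\leq1,\qquad\lim_\pi\Bigl\|\int\eta\eta^*\,d\pi\Bigr\|_2\leq1,\label{bounds}\\
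\lim_\pi\int\|\eta\|_2^2\,d\pi=c_0,\qquad
\lim_\pi\int\|\gamma_g(\eta)-\eta\|_2^2\,d\pi=c_0\frac{|(g+S)\triangle S|}{|S|}.\label{folner}
\end{gather}

Let $x\in M_\infty$, let $f\in\BB(\ell^2)$ be a rank one projection, and put $y_{st}:=U_t^*(x\otimes f)U_s$, which is of trace class.
Then
\begin{align*}
\int\tau(x\eta x^*\eta^*)\,d\pi&=\frac1{|S|}\sum_{s,t\in S}\int\Tr(w^*y_{st}w\,\xi y_{st}^*\xi^*)\,d\pi\\
&\longrightarrow\frac1{|S|}\sum_{s,t\in S}\Tr\bigl(E(y_{st})\xi E(y_{st})^*\xi^*\bigr),
\end{align*}
where we used that $\xi$ is in the range of $E$.
By Lemma \ref{average} (1), $E(y_{st})$ commutes with $\xi$, so the limit is non-negative.
We apply this to $x=m_2,\dots,m_l$, and use \eqref{folner} for $m_1=1$.
This gives, for every $S$,
\begin{equation}\label{positive}
\lim_\pi\int\Omega(\eta)\,d\pi\geq c_0.
\end{equation}

\medskip
\textbf{Step 2.} \textit{Random phases.}
Let $g_1,g_2,\dots$ be a sequence listing $G$, fix $n$, and set
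\[ \Delta_n(a):=n\sum_{i\leq n}\|\gamma_{g_i}(a)-a\|_2^2\qquad(a\in\cQ).\]
Write $\pi=\sum_i\pi_i\delta_{w_i}$ and $\eta_i:=\pi_i^{1/2}\eta(w_i)$.
Put $a:=\sum_i\zeta_i\eta_i$, where the $\zeta_i$ are independent and uniformly distributed on $\mathbf T$.
The mean value $\mathbf E$ of any Hermitian form at $a$ is its $\pi$-integral at $\eta$.
In the expansion of $\tau(a^*aa^*a)$ only terms with paired indices have non-zero mean, so
\[ \mathbf E\|a\|_4^4\leq\Bigl\|\sum_i\eta_i^*\eta_i\Bigr\|_2^2+\Bigl\|\sum_i\eta_i\eta_i^*\Bigr\|_2^2.\]
By \eqref{bounds}--\eqref{positive}, we can choose first a F\o lner set $S$ and then $\pi$ so that
\[ \mathbf E\bigl(\Omega(a)-\Delta_n(a)\bigr)\geq\tfrac34c_0,\qquad\mathbf E\|a\|_4^4\leq3.\]

\medskip
\textbf{Step 3.} \textit{Truncation.}
Put $r:=24c_1/c_0$, which does not depend on $n$.
With the polar decomposition $a=v|a|$, let $a':=v\min(|a|,r)\in p\cQ q$.
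The map $a\mapsto a'$ commutes with automorphisms of $\cQ$.
It is the nearest point projection of $(\cQ,\|\cdot\|_2)$ onto the operator norm ball of radius $r$, because $\mathrm{Re}\,\tau((a-a')^*(b-a'))\leq0$ whenever $\|b\|\leq r$.
In particular it is $1$-Lipschitz, so $\Delta_n(a')\leq\Delta_n(a)$.
Also $\|a-a'\|_2\leq\|a\|_4^2/r$, and so
\[ \mathbf E|\Omega(a)-\Omega(a')|\leq\frac{2c_1}{r}\,\mathbf E\|a\|_4^3\leq\frac{c_0}4.\]
Hence some outcome $a_n$ of $a'$ satisfies $\Omega(a_n)-\Delta_n(a_n)\geq c_0/2$.

We now have $a_n\in p\cQ q$ with $\|a_n\|\leq r$, $\Omega(a_n)\geq c_0/2$ and $\Delta_n(a_n)\leq c_1r^2$.
The last bound gives $\|\gamma_g(a_n)-a_n\|_2\to0$ for every $g$.
By \eqref{commute}, the sequence $(a_n)$ asymptotically commutes with $N$.
Saturation gives the required $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
In Lemma \ref{random}, $E_D(a)$ is a non-zero element of $pDq$.
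So every projection $z\in\cZ(D)$ has $\min(T(z),T(1-z))=0$.
As in Lemma \ref{start}, it follows that $\cZ(D)\subset\cZ(\cB)$.

Suppose that $D$ has a summand of type $\mathrm I_k$, and let $p=q$ be a non-zero abelian projection in it.
Every $b\in pDp=\cZ(D)p$ satisfies $\|b\|_2^2=k\|E_{\cZ(D)}(b)\|_2^2$.
For $a\in p\cB p$, this gives
\[ \|E_D(a)\|_2^2=k\|E_{\cZ(D)}(a)\|_2^2\leq k\|T(a)\|_2^2,\]
contradicting Lemma \ref{random}.
\end{proof}

\subsection{From embeddings to isomorphisms}
An \emph{isomorphism of systems} is an equivariant isomorphism $M_\infty\to M_\infty^\dagger$ that carries $N$, $M$, $e_k$ to $N^\dagger$, $M^\dagger$, $e_k^\dagger$.

\begin{prop}\label{intertwine}
Consider two full systems and an isomorphism $\kappa:C\to C^\dagger$.
If both $\kappa$ and $\kappa^{-1}$ extend to embeddings, then $\kappa$ extends to an isomorphism of systems.
\end{prop}
\begin{proof}
Let $\phi$ extend $\kappa$.
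Choose a countable unital $*$-subalgebra $\mathcal A\subset M_\infty$ over $\mathbf Q(i)$ that contains $\|\cdot\|_2$-dense subsets of the unit balls of $M_\infty$, $N$, $C$ and every $M[g]$.
For $x\in\mathcal A$, represent $\phi(x)$ by a sequence $(\phi_n(x))_n$ bounded by $\|x\|$.
Countably many relations express that $\phi$ is a trace preserving embedding that extends $\kappa$.
After passing to a subsequence, they hold for $\phi_n$ in the limit $n\to\infty$.
Then $(\phi_{n_j})_j$ defines an embedding that extends $\kappa$, whenever $n_j\to\infty$.

Given a finite set $X\subset\mathcal A$ and $\varepsilon>0$, for all large $m,n$ there is $u\in\cU(B^\dagger)$ with $\|u\phi_m(x)u^*-\phi_n(x)\|_2<\varepsilon$ on $X$.
Otherwise two sequences of indices would give embeddings that contradict Corollary \ref{unique}.
So a subsequence of $(\phi_n)$ becomes pointwise Cauchy after conjugation by unitaries of $B^\dagger$.
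Such conjugations do not affect the relations.
The limit therefore defines an embedding $\psi$ that extends $\kappa$ and has values in $M_\infty^\dagger$ itself.
In the same way we get $\psi':M_\infty^\dagger\to M_\infty$ that extends $\kappa^{-1}$.

By Corollary \ref{unique}, $\psi'\psi$ and $\psi\psi'$ are approximately conjugate to the identity maps, by unitaries of $B$ and of $B^\dagger$.
So we can choose inductively such unitary conjugates $\psi_0,\psi_2,\dots$ of $\psi$ and $\psi_1,\psi_3,\dots$ of $\psi'$ with
\[ \|\psi_{n+1}\psi_n(x)-x\|_2<2^{-n}\qquad(x\in X_n).\]
Here $X_n$ is a finite subset of the domain of $\psi_n$ that contains $X_{n-2}$ and $\psi_{n-1}(X_{n-1})$, and the unions over even $n$ and over odd $n$ are dense.
Comparing with $\psi_{n+2}\psi_{n+1}\psi_n(x)$ gives $\|\psi_{n+2}(x)-\psi_n(x)\|_2<2^{1-n}$ on $X_n$.
Hence $(\psi_{2n})$ and $(\psi_{2n+1})$ converge pointwise to mutually inverse embeddings.
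\end{proof}

\begin{cor}\label{mcduff}
For a full system, there is an isomorphism of systems $R\otimes M_\infty\to M_\infty$ with $1\otimes c\mapsto c$ for $c\in C$.
\end{cor}
\begin{proof}
The relative commutant of $R\otimes B$ in $R\otimes M_\infty$ is $1\otimes C$.
One embedding is $x\mapsto1\otimes x$.
By Theorem \ref{key}, $M_\infty'\cap B^\omega$ contains a unital copy of $R$, and $y\otimes x\mapsto yx$ is an embedding in the other direction.
\end{proof}

\section{Classification of actions of compact abelian groups}
\begin{theo}\label{main}
Let $\alpha$ and $\beta$ be actions of a compact abelian group $A$ on an inclusion $M\supset N$ of AFD $\mathrm{II}_1$ factors with index less than $4$.
The following are equivalent.

\textup{(I)} The actions $\alpha$ and $\beta$ are stably conjugate.

\textup{(II)} Some isomorphism $\theta:(M\supset N)\rtimes_\alpha A\to(M\supset N)\rtimes_\beta A$ satisfies
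\begin{gather*}
\Phi(\theta\circ\hat\alpha_g\circ\theta^{-1})=\Phi(\hat\beta_g)\quad(g\in\hat A),\qquad N(\hat\alpha)=N(\hat\beta),\\
\nu_{\theta\circ\hat\alpha\circ\theta^{-1}}=\nu_{\hat\beta},\qquad[\theta(\lambda^{\hat\alpha},\mu^{\hat\alpha})]=[(\lambda^{\hat\beta},\mu^{\hat\beta})].
\end{gather*}

\textup{(III)} There is a matching from $\alpha$ to $\beta$.
\end{theo}
The equivalence of (I) and (II) is Shimada's theorem, and that of (II) and (III) is Proposition \ref{translate}.
Suppose that an automorphism $\Psi$ of $\bM\supset\bN$ carries $\alpha$ to $\beta$.
It extends to $\bM_\infty$ by fixing the $e_k$.
Since $\Psi(U_g)U_g^*\in\bN^\beta$ commutes with $\cC_\beta$, the restriction of $\Psi$ to $\cD_\alpha$ is a matching.

It remains to deduce (I) from a matching $\Theta$.
Put $L:=L_\alpha=L_\beta$.
We distinguish the two possible types of $\bN^\alpha\cong\bN^\beta$.

\subsection{Crossed products of type II}
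We write $\Tr_\alpha$ and $\Tr_\beta$ for the traces on the two sides.
After multiplying $\Tr_\beta$ by a scalar, we have
\begin{equation}\label{center}
\Tr_\beta(\Theta(z))=\Tr_\alpha(z)\qquad(z\in\cZ(\bN^\alpha)_+).
\end{equation}
Indeed, in type $\mathrm{II}_\infty$ both sides are infinite for $z\neq0$.
In type $\mathrm{II}_1$ they are equivalent $\sigma$-finite measures, both $G$-invariant by \eqref{equiv}, and so they are proportional by ergodicity.

Choose projections $p\in\bN^\alpha$ and $q\in\bN^\beta$, with finite trace and central support $1$, such that
\begin{equation}\label{pq}
\Tr_\beta(q\Theta(z))=\Tr_\alpha(pz)\qquad(z\in\cZ(\bN^\alpha)).
\end{equation}
To arrange \eqref{pq}, start with any such pair and pass to subprojections that realize the minimum of the two measures on the center.
The corner $p\bM p\supset p\bN p$ is a system with $C=\cC_\alpha p\cong\cC_\alpha$.
It is full, because $p\otimes1$ is equivalent to $1$ in $\bN^\alpha\otimes\BB(\ell^2)$.
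The same holds for $q$.
Define $\kappa(cp):=\Theta(c)q$ for $c\in\cC_\alpha$.

\begin{lemm}\label{exist}
The isomorphism $\kappa$ extends to an embedding.
\end{lemm}
\begin{proof}
We first correct the trace.
Write $\Tr_\alpha\circ\Theta^{-1}=\Tr_\beta(h\,\cdot)$ with $h$ affiliated with $\cZ(\cD_\beta)$.
Both traces are invariant under the expectation onto $\bN^\beta$, since $\Theta$ preserves degrees and the Jones tower.
So $h$ is affiliated with $\bN^\beta$.
Embed $L^\infty(0,\infty)$ in $R_{0,1}:=R\otimes\BB(\ell^2)$ so that the trace restricts to Lebesgue measure.
Let $r\in L^\infty(0,\infty)\otimes W^*(h)$ be the indicator function of the region under the graph of $h$.
Then
\[ \Theta_1:\cD_\alpha\to R_{0,1}\otimes\cD_\beta,\qquad\Theta_1(x):=r(1\otimes\Theta(x)),\]
is a trace preserving, non-unital $*$-homomorphism.

Let $S\subset G$ be a finite set that maps injectively to $G/L$.
Give $\Mat_S$ the normalized trace and matrix units $f_{st}$.
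Define a completely positive contraction $\phi_S:\bM_\infty\to\Mat_S\otimes R_{0,1}\otimes\bM_\infty$ by
\begin{equation}\label{formula}
\phi_S(x):=\sum_{s,t\in S}f_{st}\otimes U_s\,\Theta_1\bigl(E_{\cD_\alpha}(U_s^*xU_t)\bigr)\,U_t^*.
\end{equation}
The expectation $E_{\cD_\alpha}$ fixes the elements with degree in $L$ and kills those with any other degree.
This gives the following properties.

\medskip
(1) The map $\phi_S$ preserves the trace and carries $\alpha$-degrees to $\beta$-degrees.
It maps $\bN$ into $\Mat_S\otimes R_{0,1}\otimes\bN$, and likewise for $\bM$.

(2) On $\cD_\alpha$ it is diagonal and multiplicative.
By \eqref{equiv}, we have $\phi_S(c)=\phi_S(1)(1\otimes\Theta(c))$ for $c\in\cC_\alpha$.

(3) If $x$ has degree $g$ and is square integrable, then
\[ \|\phi_S(x)\|_2^2=\frac{|\{t\in S\mid g+t\in S+L\}|}{|S|}\,\|x\|_2^2.\]

Let $f\in\Mat_S\otimes R_{0,1}$ be a projection of trace $1$, and identify its corner with $R$.
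By (1), (2) and \eqref{pq}, the projections $\phi_S(p)$ and $f\otimes q$ have the same trace against the center of $\Mat_S\otimes R_{0,1}\otimes\bN^\beta$.
So they are equivalent through a partial isometry of this algebra, which commutes with $1\otimes\cC_\beta$.
We conjugate $\phi_S$ by this partial isometry and then apply Corollary \ref{mcduff}.
The result is a unital completely positive map
\[ \psi_S:p\bM_\infty p\to R\otimes q\bM_\infty q\cong q\bM_\infty q.\]
It extends $\kappa$, satisfies (3), and respects the trace, the degrees and the corners of $\bN$ and $\bM$.

Let $S_n$ be lifts of a F\o lner sequence of $G/L$, and put $\psi:=(\psi_{S_n})_n:p\bM_\infty p\to(q\bM_\infty q)^\omega$.
This map is unital, completely positive and trace preserving, hence normal.
If $x$ lies in a spectral subspace, then (3) shows that the positive element $\psi(x^*x)-\psi(x)^*\psi(x)$ has trace zero.
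So all spectral subspaces lie in the multiplicative domain of $\psi$, and $\psi$ is an embedding.
\end{proof}

The lemma applies equally to $\Theta^{-1}$.
By Proposition \ref{intertwine}, $\kappa$ extends to an isomorphism of systems $\Psi:p\bM_\infty p\to q\bM_\infty q$.
It carries $\Tr_\alpha$ to $\Tr_\beta$, by \eqref{pq} with $z=1$.

Finally we remove the corners.
Let $f\in\BB(\ell^2)$ be a rank one projection.
In $\bN^\alpha\otimes\BB(\ell^2)$, choose a projection $p_1\leq p\otimes1$ equivalent to $1\otimes f$, and put $q_1:=(\Psi\otimes\id)(p_1)$.
For $z\in\cZ(\bN^\alpha)_+$, equation \eqref{center} gives
\[ \Tr_\beta(q_1\Theta(z))=\Tr_\alpha(p_1z)=\Tr_\alpha(z)=\Tr_\beta(\Theta(z)).\]
So $q_1$ is equivalent to $1\otimes f$ in $\bN^\beta\otimes\BB(\ell^2)$.
These two equivalences and $\Psi\otimes\id$ give degree preserving isomorphisms
\[ \bM\cong p_1(\bM\otimes\BB(\ell^2))p_1\cong q_1(\bM\otimes\BB(\ell^2))q_1\cong\bM,\]
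whose composition maps $\bN$ onto $\bN$.
This proves (I).

\subsection{Crossed products of type I}
Here no approximation is needed.
The algebra $\bM^\alpha$ is also of type I, being a finite index extension of $\bN^\alpha$.
Recall that an automorphism of a type I algebra is inner if it fixes the center pointwise.

The automorphism $\delta_g$ of \eqref{delta} preserves $\bN^\alpha$ and $\bM^\alpha$.
It fixes $\cC_\alpha$ pointwise, and in particular it fixes both centers.
We claim that $\delta_g=\Ad v_g$ for some $v_g\in\cU(\bN^\alpha)$.
As $\cD_\alpha=\bM^\alpha\vee\cC_\alpha$, it is enough to check this on $\bM^\alpha$.
In case (i) of Lemma \ref{dichotomy}, splitting off the type I factor of $\bN^\alpha$ shows that $\bM^\alpha\subset\bN^\alpha\vee\cC_\alpha$, so any $v_g$ that implements $\delta_g$ on $\bN^\alpha$ will do.
In case (ii), a unitary of $\bM^\alpha$ that implements $\delta_g$ commutes with $\cZ(\bN^\alpha)$, so it lies in $\bN^\alpha$.

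The unitaries $u_g:=U_g\Theta(v_g^*)\in\bN$ thus have $\beta$-degree $g$ and satisfy
\begin{equation}\label{implement}
\Ad u_g\circ\Theta=\Theta\circ\Ad U_g\quad\text{on }\cD_\alpha.
\end{equation}
We keep them on a set of coset representatives for $L$, and redefine the others by $u_{g+n}:=u_g\Theta(U_n)$ for $n\in L$.
Then \eqref{implement} still holds, and shows that each $u_g$ commutes with each $\Theta(U_n)$.
So $u_gu_hu_{g+h}^*$ depends only on the cosets of $g$ and $h$.
It is a $2$-cocycle of $G/L$ with values in the unitary group of $Z:=\bN^\beta\cap(\bM^\beta)'$.

The action of $G/L$ on $Z$ is faithful.
Indeed, $Z$ is the center of $\bN^\beta$ in case (i) and of $\bM^\beta$ in case (ii).
If $\hat\beta_g$ is trivial on $Z$, then it equals $\Ad v$ on that algebra for a unitary $v$ in it, and $v^*U_g\in\cC_\beta[g]$ shows that $g\in L$.
A faithful ergodic action of an abelian group is free.
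By (Q4), we can multiply the $u_g$ by unitaries of $Z$ so that $g\mapsto u_g$ becomes a representation.
Then $g\mapsto u_gU_g^*$ is a $\hat\beta$-cocycle in $\bN^\beta$, and
\[ xU_g\mapsto\Theta(x)u_g\qquad(x\in\bM^\alpha,\ g\in G)\]
defines an automorphism of $\bM\supset\bN$ that carries $\alpha$ to $\beta$.
This completes the proof of Theorem \ref{main}. \qed

\end{document}
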